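\documentclass[pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sB}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Rigorous thresholds of directed percolation in $(d+1)$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove bounds on the thresholds of bond and site directed percolation on the $(d+1)$-dimensional simple-cubic and body-centered-cubic (BCC) lattices.
A single closed formula improves the second-moment upper bound of Cox and Durrett for all four models and every $d\ge3$.
A refinement gives matching upper and lower bounds on the first correction to $\pc=1/\lambda$, where $\lambda$ is the coordination number.
For the BCC bond model the error is explicit for all $d\ge7$, and the relative error is below $5\times10^{-9}$ for $d\ge12$.
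We also determine the constant term in the empirical linear law for $1/\pc$ for three of the models, and show that the law fails for the fourth.
\end{abstract}
\maketitle

\section{Introduction}
Directed percolation (DP) describes spreading through a random medium that has a preferred direction~\cite{BH}.
It is the standard example of a transition into an absorbing state~\cite{Hinrichsen}.
Its threshold $\pc$ is not known exactly on the usual lattices.

The most precise values that we know for $2\le d\le7$ are the Monte Carlo estimates of Wang, Zhou, Liu, Garoni and Deng~\cite{Wang}.
They treat bond and site DP on the simple-cubic (SC) and body-centered-cubic (BCC) lattices.
To describe larger $d$, they fit their estimates to the empirical law~\cite{KS}
\begin{equation}
1/\pc\approx a_1+a_2\lambda ,
\label{ansatz}
\end{equation}
where $\lambda$ is the number of forward neighbors of a site.

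Much less has been proved.
Let $F$ be the probability that two independent directed random walks from the same site take different first steps and meet again.
Counting paths gives $\pc\ge1/\lambda$.
The second-moment argument of Kesten, presented by Cox and Durrett~\cite{CD}, gives for $d\ge3$
\begin{equation}
\pc^{\rm bond}\le\frac1{\lambda(1-F)},\qquad \pc^{\rm site}\le\frac1\lambda+F .
\label{CDbound}
\end{equation}
For SC bond DP, Ref.~\cite{CD} places $\lambda\pc-1$ between $(\frac12+o(1))\lambda^{-2}$ and $(1+o(1))\lambda^{-2}$.
The lower value agrees with the non-rigorous series of Blease~\cite{Blease}.
Further explicit upper bounds appear in~\cite{GPS} for the SC lattice, and in~\cite{CHK} for BCC bond DP with $d\ge9$.
The lace expansion has identified the first correction for spread-out bond DP~\cite{HS}, where it has the same form as below, and several corrections on a different hypercubic lattice~\cite{Kawamoto}.
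The constants in those two results are unspecified, so they give no bound for a given model.

The aim of this work is to obtain thresholds with proved error bars.
Theorem~\ref{thm:all} strictly improves both bounds in~\eqref{CDbound}, on both lattices and for every $d\ge3$.
On the $(3+1)$-dimensional SC lattice, for example, it lowers the bond bound from $0.3095$ to $0.2848$ and the site bound from $0.4423$ to $0.3533$.

We then show that the correction to $1/\lambda$ in~\eqref{CDbound} is asymptotically too large by a factor of exactly two in all four models (Theorems~\ref{thm:bond} and~\ref{thm:site}).
For BCC bond DP we prove that
\begin{equation}
1+\frac F2\Bigl(1-\frac5\lambda\Bigr)\le\lambda\pc\le1+\frac F2\Bigl(1+\frac3\lambda\Bigr)\qquad\text{for every }d\ge7 .
\label{main}
\end{equation}
This extends the table of~\cite{Wang} to all higher dimensions.
From $d=12$ on, the relative error is smaller than that of any entry in that table.
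For $d\le7$ the Monte Carlo error bars remain much smaller than our rigorous ones.
We obtain nothing for $d=2$, or about the critical exponents.

The upper bounds come from a random mass that is carried along open paths and conserved in the mean.
Linear processes of this kind are classical~\cite{HL,Griffeath,Xue}.
The new ingredient is a pair of nonlinear rules for merging masses, which lower the variance and still give closed moment inequalities.
We use neither the lace expansion nor simulation.

Section~\ref{sec:model} defines the models and the mass processes.
Section~\ref{sec:thresholds} proves the threshold bounds, and Sec.~\ref{sec:discussion} lists open questions.
Appendix~\ref{app:walk} estimates the random-walk sums, and Appendices~\ref{app:mass} and~\ref{app:detour} prove the three lemmas.

\section{Description of the model and method}
\label{sec:model}
\subsection{Lattices}
The sites form layers $\mathbb Z^d\times\{t\}$, and an edge runs from $(x,t)$ to $(x+s,t+1)$ for each $s\in S$.
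We call $(x,t)$ a parent of $(x+s,t+1)$.
On the SC lattice $S=\{0,\mathbf e_1,\dots,\mathbf e_d\}$ and $\lambda=|S|=d+1$.
On the BCC lattice $S=\{0,1\}^d$ and $\lambda=2^d$.
We assume $d\ge3$ throughout.

Edges (bond DP) or sites (site DP) are open independently with probability $p$.
A path is open if all its edges, or all its sites except the first, are open.
A site is wet if an open path leads to it from the origin.
Let $N_t$ be the mean number of wet sites in layer $t$, and $P_t$ the probability that there is at least one.
Then $\pc=\inf\{p:\lim_tP_t>0\}$. We write
\begin{equation}
z=\lambda p,\qquad q=\frac p{1-p},\qquad w=\lambda q .
\end{equation}

\subsection{Random-walk quantities}
Let $X,X'$ be independent walks from $0$ with steps uniform on $S$.
Let $D_t$ be the law of $X_t$, and $\pi_t$ the law of $X_t-X_t'$.
Put $u_t=\pi_t(0)$, and let $f_t$ be the probability that the first meeting after time $0$ occurs at time $t$.
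Thus $f_1=u_1=1/\lambda$ and $u_t=\sum_{j=1}^tf_ju_{t-j}$. Define
\begin{equation}
G=\sum_{t\ge0}u_t,\qquad T_L=\sum_{t>L}u_t,\qquad U=T_1,\qquad F=\sum_{t\ge2}f_t .
\end{equation}
These are finite for $d\ge3$, and the renewal identity gives
\begin{equation}
F=1-\frac1\lambda-\frac1G,\qquad GF=\Bigl(1-\frac1\lambda\Bigr)U-\frac1{\lambda^2}.
\label{FU}
\end{equation}
On both lattices the affine symmetries of $S$ act transitively on $S$.
Conditioning on one step of one walk therefore leaves $u_{t+1}$ unchanged:
\begin{equation}
\sum_{s'\in S}\pi_t(s-s')=\lambda u_{t+1}\qquad(s\in S).
\label{transitive}
\end{equation}

Let $M_c$ be the largest point probability of a sum $\pm s_1\pm\dots\pm s_c$ of independent steps, maximized over the signs.
It is nonincreasing in $c$, and $M_1=1/\lambda$. Put $W=\sum_{c\ge3}M_c$.

For site DP, errors are measured by $\eps=\lambda^{-2}$ (SC) or $\eps=(5/8)^d$ (BCC).
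Appendix~\ref{app:walk} shows that as $d\to\infty$
\begin{equation}
\lambda T_2,\quad \lambda^2\sum_xD_2(x)^3,\quad(\lambda U)^2,\quad\lambda^2UW,\quad U\quad\text{are all }O(\eps).
\label{small}
\end{equation}
The letter $C$ denotes constants independent of $d$ and $t$.

\subsection{Mass processes}
Call an edge \emph{usable} if it is open (bond DP), or if its starting site is open (site DP).
In both models the $\lambda$ edges into a given site are usable independently with probability $p$.
Let $\sF_t$ be generated by the states of the edges between layers $0$ and $t$.

A \emph{mass process} starts from $m_0\equiv1$.
It computes $m_{t+1}(y)\ge0$ from the masses of the parents of $y$ and the states of the edges into $y$, by the same rule at every site.
We require that $m_{t+1}(y)=0$ unless a usable edge leads to $y$ from a parent of positive mass, and that
\begin{equation}
\bbE[m_{t+1}(y)\mid\sF_t]=\bar m_t(y):=\frac1\lambda\sum_{x\to y}m_t(x),
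\label{conserve}
\end{equation}
where the sum is over the parents of $y$. Define
\begin{equation}
\Phi_t=\bbE\,m_t(0)^2,\qquad\Psi_t=\bbE\,\bar m_t(0)^2,\qquad V_t=\Phi_{t+1}-\Psi_t\ge0,\qquad\Phi_t^*=\max_{j\le t}\Phi_j .
\end{equation}

If $m_t(0)>0$, a path of usable edges leads to $(0,t)$ from layer $0$.
The reflection $(x,t)\mapsto(-x,-t)$ shows that such a path exists with probability $P_t$.
Since $\bbE\,m_t(0)=1$, the Cauchy--Schwarz inequality gives $P_t\ge1/\Phi_t$.
As $P_t$ is nonincreasing,
\begin{equation}
\liminf_{t\to\infty}\Phi_t<\infty\quad\Longrightarrow\quad\pc\le p .
\label{criterion}
\end{equation}

The next lemma lets us treat the two models together.
\begin{lemma}
\label{lem:spread}
Let $\kappa_j=u_j$ for bond DP and $\kappa_j=\lambda u_{j+1}$ for site DP. Every mass process satisfies
\[
\Psi_t\le1+\sum_{j=1}^t\kappa_jV_{t-j}.
\]
\end{lemma}

\subsection{Improved merging rules}
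The linear rule $m_{t+1}(y)=z^{-1}\sum m_t(x)$, with the sum over usable edges $x\to y$, counts open paths and leads to~\eqref{CDbound}.
It adds masses that meet, although one path would suffice to reach $y$.
We use two rules that avoid this.

\emph{Averaging rule.}
Let $n$ be the number of parents of $y$ with positive mass, and let $\rho(n)=1-(1-p)^n$.
If the edge from at least one of these parents is usable, set $m_{t+1}(y)=\bar m_t(y)/\rho(n)$.
Otherwise set $m_{t+1}(y)=0$.

\emph{Priority rule.}
List the parents $x_1,\dots,x_\lambda$ of $y$ by nonincreasing mass, breaking ties by a fixed order on $S$.
If $i$ is the least index whose edge is usable, set
\begin{equation}
m_{t+1}(y)=\gamma_i\,m_t(x_i),\qquad\gamma_i=(1+q)^{i-1}/z .
\end{equation}
If no edge is usable, set $m_{t+1}(y)=0$.
Index $i$ is selected with probability $p(1-p)^{i-1}=1/(\lambda\gamma_i)$, so~\eqref{conserve} holds.

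The second moment of the priority rule involves triples of sites. We control them through
\begin{equation}
\mu(a,b,c)=\min(ab,ac,bc),\qquad
\Theta_t=\lambda^{-3}\sum\bbE\,\mu\bigl(m_t(x),m_t(x'),m_t(x'')\bigr),
\end{equation}
where the sum is over ordered triples of distinct parents of one site.
\begin{lemma}
\label{lem:priority}
For the priority rule with $z\ge1$,
\begin{equation}
z\Phi_{t+1}\le\Phi_t+\frac w2\Bigl(\Psi_t-\frac{\Phi_t}\lambda\Bigr)+\frac{e^w-1-w}3\,\Theta_t .
\label{priority}
\end{equation}
For bond DP and any integer $L\ge2$,
\begin{equation}
\Psi_t-\frac{\Phi_t}\lambda\le1+F\Phi_t^*,\qquad
\Theta_t\le z^L\Bigl\{1+\Bigl[F\Bigl(\frac1\lambda+3W\Bigr)+T_L\Bigr]\Phi_t^*\Bigr\}.
\label{bondmoments}
\end{equation}
For site DP with $z\le2$ and $d$ large, $\Theta_t\le C(1+\eps\Phi_t^*)$.
\end{lemma}

\section{Percolation thresholds}
\label{sec:thresholds}
\subsection{Methodology}
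The upper bounds follow from~\eqref{criterion}.
For the lower bounds we count only one open path to each wet site, the first in a random order.
Ordering paths in order to select one is a familiar device; see for example~\cite{HS}.
It gives the following inequalities.
\begin{lemma}
\label{lem:lower}
Let $z=\lambda\pc$. For bond DP and any integer $L\ge2$,
\begin{equation}
z-1\ge\frac12\sum_{t=2}^Lf_t\max\bigl(0,\,1-z^{2L}e_t\bigr),\qquad
e_t=\frac1{2\lambda}+W+(t-2)\Bigl(\frac3\lambda+2W\Bigr).
\label{lower}
\end{equation}
For site DP with $z\le2$ and $d$ large, $z-1\ge\frac12\lambda f_2-C\eps$.
\end{lemma}

\subsection{Results for all $d\ge3$}
\begin{theorem}
\label{thm:all}
Put $R=GF$ for bond DP and $R=\lambda GF$ for site DP.
On either lattice, and for every $d\ge3$, $\pc$ is at most the unique solution $p\in(1/\lambda,1)$ of
\begin{equation}
\Bigl(1-\frac1{\lambda p}\Bigr)\bigl[(1-p)^{-\lambda}-1\bigr]=R .
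\label{closed}
\end{equation}
\end{theorem}

The bracket equals $(1+q)^\lambda-1$.
If it is replaced by the strictly smaller quantity $\lambda q$, the solutions of~\eqref{closed} are exactly the two bounds in~\eqref{CDbound}.
The theorem therefore improves~\eqref{CDbound} in every case.

\begin{proof}
Write $B=(1-p)^{-\lambda}-1$.
The left side of~\eqref{closed} increases from $0$ to $\infty$ on $[1/\lambda,1)$.
It thus suffices to show that $(1-1/z)B>R$ implies $\pc\le p$.
We use the averaging rule, for which $\bbE[m_{t+1}(y)^2\mid\sF_t]=\bar m_t(y)^2/\rho(n)$ when $n\ge1$.

With $h=-\ln(1-p)$, the function $n/\rho(n)=\frac n2[1+\coth(hn/2)]$ is convex.
It lies below its chord on $[1,\lambda]$, so
\[
\frac1{\rho(n)}\le\frac{\lambda a}n+b,\qquad\text{where}\quad\lambda a+b=\frac1p,\quad a+b=\frac1{\rho(\lambda)}=1+\frac1B .
\]
Here $a\ge0$, since $\rho(\lambda)\ge p$.
By Cauchy--Schwarz, $\bar m_t(y)^2/n\le\lambda^{-2}\sum_{x\to y}m_t(x)^2$.
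Hence $\Phi_{t+1}\le a\Phi_t+b\Psi_t$.
Substituting $\Phi_{t+1}=\Psi_t+V_t$ on both sides gives, for $t\ge1$,
\[
V_t\le aV_{t-1}+a(\Psi_{t-1}-\Psi_t)+\Psi_t/B .
\]
Let $\kappa=\sum_{j\ge1}\kappa_j$. Summing over $1\le t\le k$ and using Lemma~\ref{lem:spread}, we obtain
\[
\Bigl(1-a-\frac\kappa B\Bigr)\sum_{t=0}^kV_t\le V_0+a+\frac kB .
\]
Suppose that the prefactor is positive.
Then $\sum_{t\le k}V_t=O(k)$, and Lemma~\ref{lem:spread} gives $\sum_{t\le k}\Phi_t=O(k)$.
So~\eqref{criterion} applies.

Finally, $(\lambda-1)(1-a)=\lambda(1-1/z)+1/B$. The prefactor is therefore positive exactly when
\[
(1-1/z)B>(1-1/\lambda)\kappa-1/\lambda .
\]
We have $\kappa=G-1$ for bond DP and $\kappa=\lambda U$ for site DP.
By~\eqref{FU}, the right side equals $R$ in both cases.
\end{proof}

\subsection{Sharp results for bond DP}
Inserting~\eqref{bondmoments} into~\eqref{priority} gives $\Phi_{t+1}\le c_0+c_1\Phi_t^*$, with $c_0,c_1$ independent of $t$.
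If $c_1<1$, then $\Phi_t$ is bounded.
Explicitly, $\pc\le p$ whenever, for some $L\ge2$,
\begin{equation}
z-1>\frac w2F+\frac{e^w-1-w}3\,z^L\Bigl[F\Bigl(\frac1\lambda+3W\Bigr)+T_L\Bigr].
\label{upper}
\end{equation}

In the other direction, take $L=\lceil\lambda/3\rceil+1$ in~\eqref{lower}.
Then $e_t>1$ for all $t>L$, so at $p=\pc$
\begin{equation}
z-1\ge\frac F2-\frac{z^{2L}}2\Bigl[F\Bigl(\frac1{2\lambda}+W\Bigr)+\Bigl(\frac3\lambda+2W\Bigr)\sum_{t\ge2}(t-2)f_t\Bigr].
\label{lower2}
\end{equation}

\begin{theorem}
\label{thm:bond}
For bond DP, define $\vartheta$ by
\[
\lambda\pc=1+\frac F2\Bigl(1+\frac\vartheta\lambda\Bigr).
\]
On the BCC lattice, $-5\le\vartheta\le3$ for every $d\ge7$.
On the SC lattice, $\vartheta$ is bounded as $d\to\infty$.
\end{theorem}

\begin{proof}
For the BCC lattice with $d\ge7$, we have $\lambda\ge128$, and Appendix~\ref{app:walk} shows that
\begin{equation}
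\lambda F\le0.205,\qquad\lambda W\le0.41,\qquad\lambda T_{20}\le0.5F,\qquad\sum_{t\ge2}(t-2)f_t\le0.94F .
\label{constants}
\end{equation}
Take $z=1+\frac F2(1+3/\lambda)$, so that $z\le1+0.105/\lambda$.
Then $w\le1+1.12/\lambda$, $(e^w-1-w)/3\le0.245$ and $z^{20}\le1.02$.
With $L=20$, the right side of~\eqref{upper} is at most
\[
\frac F2\Bigl(1+\frac{1.12}\lambda\Bigr)+0.245\times1.02\times2.73\,\frac F\lambda<\frac F2\Bigl(1+\frac3\lambda\Bigr).
\]
This proves $\vartheta\le3$, and also $\lambda\pc\le1+0.105/\lambda$.

In~\eqref{lower2} we have $L\le0.35\lambda$, so $z^{2L}\le e^{0.0735}\le1.08$.
The bracket is at most $(0.91+3.82\times0.94)F/\lambda\le4.51F/\lambda$.
Hence $\vartheta\ge-1.08\times4.51>-5$.

On the SC lattice, Appendix~\ref{app:walk} gives $F\sim\lambda^{-2}$, $W=O(\lambda^{-2})$ and $\sum_{t\ge3}tu_t=O(\lambda^{-3})$.
With $L=2$ and $z=1+O(\lambda^{-2})$, the right side of~\eqref{upper} is $\frac F2[1+O(1/\lambda)]$.
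This bounds $\vartheta$ from above.
It also makes $z^{2L}$ bounded in~\eqref{lower2}, where the bracket is $O(F/\lambda)$.
\end{proof}

On the SC lattice this gives $\pc=\lambda^{-1}+\frac12\lambda^{-3}+O(\lambda^{-4})$.
It closes the gap left in~\cite{CD} and confirms the first correction in Blease's series.
On the BCC lattice, Theorem~\ref{thm:bond} and~\eqref{FU} give eight terms of an expansion in exponentials of $d$:
\begin{equation}
2^d\pc=1+\frac12\sum_{t=2}^8\Bigl[\binom{2t}t4^{-t}\Bigr]^d-\frac12\,4^{-d}+O\bigl((3/16)^d\bigr).
\end{equation}

\subsection{Sharp results for site DP}
\begin{theorem}
\label{thm:site}
For site DP, as $d\to\infty$,
\[
\lambda\pc=1+\frac1{2\lambda}+O(\lambda^{-2})\quad\text{(SC)},\qquad
\lambda\pc=1+\frac12\Bigl(\frac34\Bigr)^d+O\bigl((5/8)^d\bigr)\quad\text{(BCC)}.
\]
\end{theorem}

\begin{proof}
Since $f_2=u_2-\lambda^{-2}$, both statements read $\lambda\pc=1+\frac12\lambda f_2+O(\eps)$.
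We use the priority rule with $1\le z\le2$.
Lemma~\ref{lem:spread} and $V_j\le\Phi_{j+1}$ give $\Psi_t\le1+\lambda U\Phi_t^*$.
For large $d$ the coefficient $1-w/(2\lambda)$ of $\Phi_t$ in~\eqref{priority} is positive.
By Lemma~\ref{lem:priority}, $\Phi_t$ is then bounded whenever
\[
z-1>\frac w2\Bigl(\lambda U-\frac1\lambda\Bigr)+C\eps .
\]
Now $\lambda U-1/\lambda=\lambda f_2+\lambda T_2$ and $w=1+O(z-1+1/\lambda)$.
By~\eqref{small}, the condition holds for $z=1+\frac12\lambda f_2+C'\eps$, once the constant $C'$ and then $d$ are large enough.
This proves the upper bound, and Lemma~\ref{lem:lower} gives the lower bound.
\end{proof}

\subsection{Summary of thresholds}
Table~\ref{tab:upper} evaluates Theorem~\ref{thm:all} on the BCC lattice for $3\le d\le7$, and on the SC lattice for $d=3$.
Each entry can be checked by substitution in~\eqref{closed}.
The new bounds remove roughly $60$ to $80$ percent of the distance between~\eqref{CDbound} and the Monte Carlo estimates.
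The SC bounds tabulated in~\cite{GPS} for this dimension are $0.4227$ (bond) and $0.5$ (site).

\begin{table}[htbp]
\begin{tabular}{l|lll|lll}
\hline
 & \multicolumn{3}{c|}{Bond} & \multicolumn{3}{c}{Site}\\
Lattice & Eq.~\eqref{CDbound} & Present & Monte Carlo & Eq.~\eqref{CDbound} & Present & Monte Carlo\\
\hline
$d=3$, SC  & 0.3095 & 0.2848 & 0.2684 & 0.4423 & 0.3533 & 0.3034\\
$d=3$, BCC & 0.1484 & 0.1383 & 0.1324 & 0.2823 & 0.1972 & 0.1610\\
$d=4$, BCC & 0.06535 & 0.06416 & 0.06376 & 0.1061 & 0.0839 & 0.0756\\
$d=5$, BCC & 0.03168 & 0.03150 & 0.03146 & 0.04474 & 0.03822 & 0.03597\\
$d=6$, BCC & 0.015695 & 0.015666 & 0.015659 & 0.02006 & 0.01800 & 0.01733\\
$d=7$, BCC & 0.0078243 & 0.0078194 & 0.0078184 & 0.009319 & 0.008639 & 0.008433\\
\hline
\end{tabular}
\caption{Upper bounds on $\pc$, rounded up, with rounded estimates from~\cite{Wang}.}
\label{tab:upper}
\end{table}

Table~\ref{tab:interval} gives two-sided bounds for BCC bond DP.
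The rows with $d\ge7$ follow from~\eqref{main}.
For $d=5$ and $6$, the upper bounds use~\eqref{upper} with $L=20$, and the lower bounds use~\eqref{lower} with $L=6$ and $L=10$, respectively.

For $d=9,10,11,12$ our upper bounds on $\lambda\pc-1$ are $93.5$, $33.5$, $12.1$ and $4.4$, in units of $10^{-6}$.
The corresponding bounds in~\cite{CHK} are $110$, $39$, $14$ and $5$.
The relative half-width of~\eqref{main} is at most $2F/\lambda$, which is below $4.4\times10^{-9}$ for $d\ge12$.
The smallest relative error in the final threshold estimates of~\cite{Wang} is about $6\times10^{-9}$.

\begin{table}[htbp]
\begin{tabular}{r|l|ll|l}
\hline
$d$ & Range of $10^6U$ & $\pc\ge$ & $\pc\le$ & Monte Carlo~\cite{Wang}\\
\hline
5  & 15473--15578   & 0.031\,39 & 0.031\,49 & 0.031\,456\,631\,8(5)\\
6  & 4818.5--4836.2 & 0.015\,655 & 0.015\,662 & 0.015\,659\,382\,96(10)\\
7  & 1590.5--1593.6 & 0.007\,818\,14 & 0.007\,818\,53 & 0.007\,818\,371\,82(6)\\
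8  & 543.92--544.43 & 0.003\,907\,253\,8 & 0.003\,907\,286\,9 & --\\
9  & 190.39--190.49 & 0.001\,953\,304\,6 & 0.001\,953\,307\,7 & --\\
10 & 67.739--67.755 & 0.000\,976\,594\,88 & 0.000\,976\,595\,15 & --\\
11 & 24.386--24.389 & 0.000\,488\,287\,125 & 0.000\,488\,287\,149 & --\\
12 & 8.8562--8.8567 & 0.000\,244\,141\,696\,9 & 0.000\,244\,141\,699\,2 & --\\
\hline
\end{tabular}
\caption{Rigorous intervals for bond DP on the BCC lattice, rounded outward.}
\label{tab:interval}
\end{table}

We now return to~\eqref{ansatz}. Inverting Theorems~\ref{thm:bond} and~\ref{thm:site} gives
\begin{equation}
\frac1\pc=
\begin{cases}
\lambda-\frac1{2\lambda}+O(\lambda^{-2}), & \text{SC bond},\\[2pt]
\lambda-\frac12+O(\lambda^{-1}), & \text{SC site},\\[2pt]
\lambda-\frac12(3/4)^d+O\bigl((5/8)^d\bigr), & \text{BCC bond},\\[2pt]
\lambda-\frac12(3/2)^d+O\bigl((5/4)^d\bigr), & \text{BCC site}.
\end{cases}
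\end{equation}
The asymptotic slope is $a_2=1$ in all four cases, as~\eqref{CDbound} already implies.
This agrees with the conjecture in~\cite{Wang} that the two SC slopes coincide.
In the first three cases the intercepts are $a_1=0$, $-\frac12$ and $0$.
For BCC site DP there is no finite intercept, because $\lambda-1/\pc\sim\frac12\lambda^{\log_2(3/2)}$.
A straight-line fit over finitely many dimensions absorbs this term into the slope, which accounts for the value $a_2=0.946(5)$ found in~\cite{Wang}.

\section{Discussion}
\label{sec:discussion}
We have lowered the rigorous upper bounds on the SC and BCC thresholds for every $d\ge3$, and determined the first correction to $1/\lambda$ in all four models.
For BCC bond DP the bounds give explicit intervals in every dimension $d\ge5$, whose relative widths decay exponentially in $d$.

Two questions remain.
The first is whether the mass processes can be adapted to $d=2$, where $G$ is infinite.
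The second is whether the factor $\frac12$ gives a bound with no error term, that is, whether
\[
\pc^{\rm bond}\le\frac1{\lambda(1-F/2)},\qquad\pc^{\rm site}\le\frac1\lambda+\frac F2
\]
hold in every dimension.
We have not proved this.
For $d=1$, where $\lambda=2$ and $F=\frac12$, the right sides are exactly Liggett's bounds $\frac23$ and $\frac34$~\cite{Liggett}.

\appendix
\section{Estimates of the random-walk sums}
\label{app:walk}
\emph{BCC lattice.}
The coordinates of the walk are independent.
Hence $u_t=\alpha_t^d$ with $\alpha_t=\binom{2t}t4^{-t}$, and $M_{2j-1}=M_{2j}=u_j$.
It follows that $W=2U$. Also $\sum_xD_2(x)^3=(5/32)^d$.
The bounds $[\pi(t+\frac12)]^{-1/2}<\alpha_t<[\pi(t+\frac14)]^{-1/2}$~\cite{Kazarinoff}, with convexity and comparison with integrals, give
\begin{equation}
\frac{[\pi(n+\frac32)]^{1-d/2}}{\pi(d/2-1)}\le T_n\le\frac{[\pi(n+\frac34)]^{1-d/2}}{\pi(d/2-1)} .
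\label{tail}
\end{equation}
Since $\alpha_t$ is decreasing, $T_n\sim\alpha_{n+1}^d$ as $d\to\infty$ for fixed $n$.
With $\alpha_2=3/8$ and $\alpha_3=5/16$, this gives~\eqref{small}.

Summing the terms $2\le t\le10$ and applying~\eqref{tail} with $n=10$ gives the ranges of $U$ in Table~\ref{tab:interval}.
It also gives $U\le0.056145$ for $d=4$.
For $d=3$ we use Watson's value $G=\Gamma(1/4)^4/(4\pi^3)=1.39320\ldots$~\cite{Watson}.

To prove~\eqref{constants}, we first take $d=7$. Then
\[
1.590\times10^{-3}\le U\le1.594\times10^{-3},\qquad T_{20}\le3.72\times10^{-6},\qquad\sum_{t\ge2}(t-2)u_t\le1.40\times10^{-3}.
\]
In the last sum, the terms $t\le10$ contribute less than $1.054\times10^{-3}$.
The others contribute at most $\sum_{t>10}\pi^{-7/2}(t+\frac14)^{-5/2}\le0.345\times10^{-3}$.

The three quantities
\[
\lambda U=\sum_{t\ge2}(2\alpha_t)^d,\qquad
\frac{\lambda T_{20}}{u_2}=\sum_{t>20}\Bigl(\frac{2\alpha_t}{\alpha_2}\Bigr)^d,\qquad
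\frac1U\sum_{t\ge2}(t-2)u_t
\]
are nonincreasing in $d$.
In the first two, every base is less than $1$.
The third is a mean of $t-2$, and raising $d$ reweights it by the decreasing factor $\alpha_t$.
For all $d\ge7$ they are therefore at most $0.205$, $0.46$ and $0.8806$.

Finally, $\lambda^2U\ge(3/2)^d+(5/4)^d\ge21.8$, so~\eqref{FU} gives $0.937U\le F\le U$.
Together with $f_t\le u_t$, these bounds imply~\eqref{constants}.

\emph{SC lattice.}
We may regard the steps as the unit vectors of $\mathbb Z^\lambda$.
Direct counting gives $u_2=2\lambda^{-2}-\lambda^{-3}$, $\max_xD_2(x)\le2\lambda^{-2}$ and $M_3\le2\lambda^{-2}$.
Parseval's identity gives $M_{2j+1}\le M_{2j}\le u_j$, so $W\le M_3+2U$.

Next, $u_t\le\max_xD_t(x)$.
This maximum is nonincreasing in $t$ and equals $t!/\lambda^t$ for $t\le\lambda$.
At $t=k\lambda$ it is at most $e\sqrt{k\lambda}\,(2\pi k)^{-\lambda/2}$, by Stirling's bounds.
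In $\sum_{t\ge3}tu_t$, the terms $t=3,4$ are thus $O(\lambda^{-3})$.
The terms $5\le t\le\lambda$ total at most $120\lambda^{-3}$, and the rest are exponentially small in total.
Hence $\sum_{t\ge3}tu_t=O(\lambda^{-3})$, $F\sim\lambda^{-2}$ and $W=O(\lambda^{-2})$, and~\eqref{small} follows.

For $d=3$, the difference $X-X'$ stays put with probability $\frac14$, and otherwise steps on the face-centered-cubic lattice.
Watson's value for that lattice~\cite{Watson} gives $G=\frac43\times1.34466\ldots=1.79288\ldots$.

\section{Moments of the mass processes}
\label{app:mass}
Let $\xi_t=m_{t+1}-\bar m_t$, and let $K_t(x)=\bbE[\xi_t(0)\xi_t(x)]$, so that $K_t(0)=V_t$.
By~\eqref{conserve} the $\xi_t$ are martingale differences, and $m_t=1+\sum_{j=0}^{t-1}D_j*\xi_{t-1-j}$. Therefore
\begin{equation}
\phi_t(x):=\bbE[m_t(0)m_t(x)]=1+\sum_{j=0}^{t-1}(\pi_j*K_{t-1-j})(x),\qquad
\Psi_t=1+\sum_{j=1}^t\sum_x\pi_j(x)K_{t-j}(x).
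\label{cov}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
For bond DP, different sites use different edges.
So $K_t(x)=0$ for $x\ne0$, and the claim follows from~\eqref{cov}.

For site DP, condition on $\sF_t$ and use the standard orthogonal expansion~\cite{ES}
\[
\xi_t(y)=\sum_I\xi_I(y)\chi_I .
\]
Here $I$ runs over the nonempty sets of parents of $y$, and $\chi_I$ is the product of the centered, normalized site variables in $I$.
Then $K_t(x)=\bbE\sum_I\xi_I(0)\xi_I(x)$, where $I$ runs over the nonempty sets of common parents of $0$ and $x$.

Bound each product by $\frac12[\xi_I(0)^2+\xi_I(x)^2]$.
By translation invariance and the symmetry of $\pi_j$, the two halves contribute equally to $\sum_x\pi_j(x)K_t(x)$.
For fixed $I$, the admissible $x$ are all children of one parent of $0$.
By~\eqref{transitive}, their total $\pi_j$-weight is at most $\lambda u_{j+1}$. Hence
\[
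\sum_x\pi_j(x)K_t(x)\le\lambda u_{j+1}\,\bbE\sum_I\xi_I(0)^2=\lambda u_{j+1}V_t ,
\]
and the claim again follows from~\eqref{cov}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:priority}]
Write $a_i=m_t(x_i)$, so that $a_1\ge\dots\ge a_\lambda$. Then
\[
\bbE[m_{t+1}(y)^2\mid\sF_t]=\frac1{\lambda z}\sum_i(1+q)^{i-1}a_i^2 .
\]
For $j\le\lambda$ and $k\ge2$ we have $\binom jk\le2\binom j2\lambda^{k-2}/k!$. Thus
\[
(1+q)^j\le1+jq+\binom j2\frac{2(e^w-1-w)}{\lambda^2}.
\]
The ordering of the masses gives
\[
(i-1)a_i^2\le\sum_{j<i}a_ja_i,\qquad\binom{i-1}2a_i^2\le\sum_{k<j<i}\mu(a_k,a_j,a_i).
\]
Summed over $i$, the right sides have expectations $\frac12(\lambda^2\Psi_t-\lambda\Phi_t)$ and $\frac16\lambda^3\Theta_t$.
This proves~\eqref{priority}.

\emph{Bond DP.}
Consider independent walks that run backward in time by choosing a uniform parent at each step.
Let $g(x)$ be the probability that two such walks, started at separation $x$, ever meet; in particular $g(0)=1$.
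Masses at distinct sites are conditionally independent given the preceding layer.
Hence $\phi_{t+1}(x)=(\pi_1*\phi_t)(x)$ for $x\ne0$.
Iterating until the walks meet or reach layer $0$ gives
\begin{equation}
\phi_t(x)\le1+g(x)\Phi_t^* .
\label{pair}
\end{equation}
The first bound in~\eqref{bondmoments} follows, since
$\Psi_t-\Phi_t/\lambda=\sum_{x\ne0}\pi_1(x)\phi_t(x)$ and $\sum_{x\ne0}\pi_1(x)g(x)=F$.

For the second bound, note that every $\gamma_i\ge1/z$.
Choosing the pair that attains the minimum in $\mu(a,b,c)$ shows that
\[
\frac{\mu(\gamma_ia,\gamma_jb,\gamma_kc)}{\gamma_i\gamma_j\gamma_k}\le z\,\mu(a,b,c).
\]
Three distinct sites select the indices $i,j,k$ with conditional probability $1/(\lambda^3\gamma_i\gamma_j\gamma_k)$.
So $\bbE\mu$ at three distinct sites is at most $z$ times its average over their $\lambda^3$ triples of parents.

Start three backward walks at one site, and restrict to the event that their first steps are distinct.
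Iterate the last inequality until two walks coincide, or $L$ steps have been made, or layer $0$ is reached.
This costs a factor of at most $z^L$.
In layer $0$ we have $\mu=1$.
Otherwise we bound $\mu$ by the product of the masses at two of the walks, and apply~\eqref{pair}.
There are three contributions to the coefficient of $\Phi_t^*$.
\begin{enumerate}
\item All three walks coincide at the stopping step $j\ge2$. This has probability at most $f_jM_j\le f_j/\lambda$.
\item Exactly two coincide at step $j\ge2$. We pair one of them with the third walk, so $g$ is the probability that these two meet later.
The third walk is independent of the other two, so the contribution is at most $3f_j\sum_{c>j}M_c\le3f_jW$.
\item No two coincide by step $L$. We use the first two walks, and the contribution is at most $\sum_{j>L}f_j\le T_L$.
\end{enumerate}
Summing over $j$ proves~\eqref{bondmoments}.

\emph{Site DP.}
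Here $\gamma_i\le e^w\le C$.
Change the state of one parent $v$ of $y$.
If a parent ranked before $v$ is open, $m_{t+1}(y)$ does not change.
Otherwise both of its values lie in $[0,Cm_t(v)]$.
It follows that $\sum_{I\ni v}\xi_I(y)^2\le Cp\,m_t(v)^2$.
The sites $0$ and $x$ have $\lambda^2\pi_1(x)$ common parents, so $K_t(x)\le C\lambda\pi_1(x)\Phi_t$. By~\eqref{cov},
\begin{equation}
\phi_t(x)\le1+C\lambda\Phi_t^*\sum_{j\ge1}\pi_j(x).
\label{sitepair}
\end{equation}

Clearly $\Theta_0\le1$.
For $t\ge1$, each mass is at most $C$ times the mass of one of its open parents.
We sum over the choices of these parents, and use that $\mu$ is monotone and homogeneous.
This gives $\Theta_t\le C\,\bbE[\lambda^{3-\nu}\mu]$.
Here $\mu$ is evaluated in layer $t-1$ at the endpoints of three independent two-step backward walks, and $\nu$ is the number of distinct endpoints.

The case $\nu=1$ contributes at most $\lambda^2\sum_xD_2(x)^3\,\Phi_t^*$.
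For $\nu=2$, we pair one of the coinciding walks with the third walk and use~\eqref{sitepair}.
Averaging $\pi_j$ over the third walk gives at most $M_{2j+2}$, so this case contributes at most $3\lambda u_2(1+C\lambda W\Phi_t^*)$.
For $\nu=3$, we use the first two walks and obtain at most $1+C\lambda T_2\Phi_t^*$.
The claim follows from~\eqref{small}.
\end{proof}

\section{Counting first paths}
\label{app:detour}
\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Set $p=\pc$. We have $N_{n+k}\le N_nN_k$, and $N_n$ is continuous in $p$.
If some $N_n$ were less than $1$, the cluster would die out for slightly larger $p$ as well.
Hence $N_n\ge1$ for all $n$, and in particular $z\ge1$.

Give each site an independent, uniformly random order on its outgoing edges.
Let $\omega$ be an independent $n$-step walk from the origin.
A \emph{detour} is a path of $2$ to $L$ steps that meets $\omega$ exactly at its two endpoints, and whose first edge precedes the edge of $\omega$ leaving the same site.
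It is open if its edges (bond DP) or interior sites (site DP) are open.
Let $A_n$ be the probability that $\omega$ has no open detour.

The lexicographically first open path to a wet site has no open detour.
Whether a given path is open is independent of the states of its detours.
Hence $1\le N_n\le z^nA_n$.

Also $A_{n+k}\le A_nA_k$.
The series $\sum_nA_n\zeta^n$ therefore has a radius of convergence $\zeta_0\in[1,z]$.
It diverges at $\zeta_0$, because $A_n\ge\zeta_0^{-n}$.
Suppose that $A_{n-1}-A_n\ge\sum_kc_kA_{n-k}$ for all large $n$, with finitely many real coefficients $c_k$.
Multiply by $\zeta^n$, sum over $n$, divide by the series, and let $\zeta\uparrow\zeta_0$. This gives
\begin{equation}
z-1\ge\zeta_0-1\ge\sum_kc_k\zeta_0^k .
\label{gf}
\end{equation}
We shall use that $A_{n-1}-A_n$ is the probability that an open detour starts at time $0$ and none starts later.

\emph{Bond DP.}
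Let $\beta$ be a detour from time $0$ to time $t$.
An \emph{ear} is a path of at most $L$ steps that joins two sites of $\omega\cup\beta$, uses no edge of $\omega\cup\beta$, and starts before time $t$.
We also require its first edge to precede every edge of $\omega\cup\beta$ leaving the same site.
Let $E_\beta$ be the event that $\beta$ is open, no ear is open, and no open detour starts at time $t$ or later.

An open detour starting strictly between times $0$ and $t$ would begin with an open ear.
So on $E_\beta$ no open detour starts after time $0$.
The events $E_\beta$ are also disjoint.
Indeed, if two detours from time $0$ are open, then at the site where they separate, the one with the earlier edge begins an open ear of the other.

The expected number of open detours from time $0$ to time $t$ is $\frac12z^tf_t$.
Given one of them and the first $t$ steps of $\omega$, consider a start site and an end site for an ear.
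Let $\ell\le L$ be their time difference.
Let $i\ge0$ be the number of steps by which the end site lies beyond time $t$, with $i=0$ if it does not.

The first edge of the ear satisfies the order condition with conditional probability at most $\frac12$.
Averaging over the next $i$ steps of $\omega$, the expected number of open ears between the two sites is therefore at most $\frac12z^\ell M_{\ell+i}$.
These events are independent of the detours that start at time $t+i$ or later.
For $n\ge2L$, a union bound gives
\begin{equation}
\bbE\sum_{\beta\text{ of length }t}\mathbf 1_{E_\beta}\ge\frac12z^tf_t\Bigl[A_{n-t}-\frac12\sum_{\rm pairs}z^\ell M_{\ell+i}A_{n-t-i}\Bigr].
\label{ears}
\end{equation}

We count the pairs by the index $c=\ell+i$.
For $c=1$ there are $2(t-2)$ pairs not already joined by an edge of $\omega\cup\beta$.
For $2\le c\le t$, the number of pairs with $i=0$ is $4(t-c)$ if $c<t$, and one if $c=t$.

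A pair with $i\ge1$ that starts at time $t-j$ has $c=2i+j\ge3$.
For given $c$, the value of $j$ has fixed parity and $1\le j\le\min(t,c-2)$.
There are two start sites for each $j<t$, and one for $j=t$.
So there are at most $\min(t,c-1)$ such pairs.

In total, at most $6t-11$ pairs have $c\le2$, and at most $4t-6$ pairs have any given $c\ge3$. Hence
\[
\frac12\sum_{\rm pairs}M_c\le\frac12\Bigl[\frac{6t-11}\lambda+(4t-6)W\Bigr]=e_t .
\]
Now sum~\eqref{ears} over those $t\le L$ with $z^{2L}e_t<1$, and apply~\eqref{gf}.
Since $z^\ell\zeta_0^i\le z^{2L}$ and $(z\zeta_0)^t\ge1$, we obtain~\eqref{lower}.

\emph{Site DP.}
Take $L=2$, and let $\sB_j$ be the event that an open detour starts at time $j$. Then
\[
A_{n-1}-A_n\ge\bbP(\sB_0)A_{n-2}-\bbP(\sB_0\cap\sB_1)A_{n-3}.
\]
Let $k_j$ be the number of two-step paths from $\omega_j$ to $\omega_{j+2}$ other than that of $\omega$.
Then $\bbE k_0=\lambda^2f_2$ and $\bbE k_0^2\le\lambda^4\sum_xD_2(x)^3$.
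Bonferroni's inequality and~\eqref{small} give
\[
\bbP(\sB_0)\ge\frac p2\,\bbE k_0-\frac{p^2}2\,\bbE k_0^2\ge\frac12\lambda f_2-C\eps .
\]
Given the second step of $\omega$, the variables $k_0$ and $k_1$ are independent.
By~\eqref{transitive}, their conditional means do not depend on that step. Hence
\[
\bbP(\sB_0\cap\sB_1)\le p^2\,\bbE[k_0k_1]=(z\lambda f_2)^2\le C\eps .
\]
Applying~\eqref{gf} with $1\le\zeta_0\le2$ completes the proof.
\end{proof}

\end{document}
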